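\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NOR}{\textnormal{\textsc{nor}}}
\newcommand{\PUR}{\textnormal{\textsc{purify}}}
\newcommand{\PC}{\textnormal{\textsc{Pure-Circuit}}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\FP}{\textsf{FP}}
\newcommand{\eps}{\varepsilon}

\title{Stable Submatchings are PPAD-Hard to Approximate:\\ Three-Sided Markets, Scarf's Lemma, and Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
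\maketitle

\begin{abstract}
Knuth's three-sided marriage problem need not have a stable matching. Scarf's lemma does guarantee that half of the agents can be matched so that no triple of matched agents blocks. We show that, unless $\PPAD\subseteq\FP$, no efficient algorithm can do this for any positive fraction of the market. For every fixed $\eps\in(0,1/2]$, finding a stable submatching that covers an $\eps$ fraction of the agents is \PPAD-complete, even if there is one covering a $1-\eps$ fraction. If \PPAD{} has no subexponential algorithms, then even the fraction $N^{-c/\log\log N}$ is unattainable, where $N$ is the size of a side. Thus the maximum stable submatching problem of Ostrovsky and Rosenbaum is almost polynomially inapproximable, although its optimum is known in advance up to a factor of two. For preference lists of length $\Delta$ we obtain a polynomial gap: Scarf's lemma cannot be approximated within $\Delta^c$, and in markets with couples one cannot match a $\Delta^{-c}$ fraction of the couples without justified envy, even after overbooking every hospital by a factor $\Delta^c$. All reductions start from \PC{} with a constant fraction of violated gates, which is \PPAD-hard by the recent PCP theorem for \PPAD. The main tool is a gap amplification theorem for stable matchings, in which the same agents take part in many nested copies of one circuit.
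\end{abstract}

\section{Introduction}

Two-sided markets have stable matchings, and deferred acceptance finds one~\cite{GS62}. Once a contract involves three parties, existence can fail. The general substitute is Scarf's lemma~\cite{Scarf67}, which yields a fractional stable matching in every hypergraph~\cite{AF03}. An integral solution is then obtained either because the matching polytope is integral, or by rounding, at the price of leaving some agents out or changing some capacities. Computing the fractional solution is \PPAD-complete~\cite{KPRST13}. Cs\'aji~\cite{Csa26} recently showed that integrality of the polytope does not help: stable matchings in unimodular hypergraphs and kernels in perfect graphs are \PPAD-hard to find.

This leaves the question of approximation. Rounding loses only a constant anyway, so one may hope that a larger loss buys an efficient algorithm. How much of what Scarf's lemma guarantees can be achieved in polynomial time?

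\paragraph{Three-sided markets.}
Knuth~\cite{Knu76} asked whether stable marriage extends to three sides. In the model where every agent ranks all triples containing it, stable matchings may fail to exist~\cite{Alk88}, and deciding existence is NP-complete~\cite{NH91}. A \emph{stable submatching} is a matching that becomes stable when the unmatched agents leave the market. For roommates, a largest one can be found in polynomial time~\cite{Tan90}. Ostrovsky and Rosenbaum~\cite{OR14} introduced the problem of finding a largest one for three sides and showed NP-hardness of approximation within some fixed constant. They gave a constant-factor algorithm for a different objective, the number of non-blocking triples, but not for stable submatchings.

\paragraph{Couples.}
For the hospitals/residents problem with couples, Nguyen and Vohra~\cite{NV18} proved that a stable matching exists after changing each capacity by at most two; see~\cite{Csa25} for hypergraphs. Such an outcome can be computed efficiently when the preferences of couples are suitably restricted~\cite{CMMT24}. In general, Cs\'aji~\cite{Csa26} proved \PPAD-hardness for every fixed additive allowance. In his instances the allowance is at most $1/24$ of any capacity, so the result does not exclude an algorithm that, say, doubles the capacities.

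\subsection{Our contribution}

We show that polynomial-time algorithms cannot recover any constant part of these guarantees. Our reductions are unconditional reductions from a gap version of \PC. That problem is \PPAD-hard by the PCP theorem for \PPAD, proved in a recent preprint~\cite{OAI26}. We use this as a black box (Theorem~\ref{thm:pcp}), and all hardness statements below depend on it.

\paragraph{Complete lists: stable submatchings.}
A complete market with $N$ agents per side always has a stable submatching of size $N/2$ (Proposition~\ref{prop:half}). For every fixed $\eps\in(0,1/2]$, finding one of size $\eps N$ is \PPAD-complete, even in markets that have one of size $(1-\eps)N$ (Theorem~\ref{thm:main}). If \PPAD{} has no subexponential algorithms, polynomial time does not suffice even for size $N^{1-c/\log\log N}$ (Theorem~\ref{thm:subexp}).

\paragraph{Short lists: Scarf's lemma and couples.}
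Suppose that every agent has at most $\Delta$ options. A greedy algorithm finds a fractional matching that is stable once capacities may be off by a factor $\Delta$. This is optimal up to the exponent, as the factor $\Delta^c$ is \PPAD-hard (Corollary~\ref{cor:scarf}). With couples, hardness survives two relaxations at once: each hospital may be overbooked by a factor $\Delta^c$, and only a $\Delta^{-c}$ fraction of the couples has to be matched without justified envy (Corollary~\ref{cor:couples}). In particular, the additive guarantee of Nguyen and Vohra has no efficient counterpart within a factor $\Delta^c$, or within $N^{c/\log\log N}$ under the stronger assumption.

\paragraph{Implications.}
Maximum stable submatching has no constant-factor approximation unless $\PPAD\subseteq\FP$. Such a result cannot be based on NP-hardness unless $\textsf{NP}=\textsf{coNP}$, because a $2$-approximation reduces to a total search problem~\cite{MP91}. The problem also separates \emph{estimating} an optimum from \emph{finding} an approximate solution. Feige and Jozeph~\cite{FJ15} obtained such separations from the hardness of total search, for problems designed for that purpose. Here the problem is a previously studied one, the estimate is trivial, and the gap is almost polynomial.

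\paragraph{Techniques.}
The starting point is a fractional simulation of circuits in the style of~\cite{KPRST13}. A version of that simulation that tolerates small errors was recently given by Pyne and Verma~\cite{PV26}; Section~\ref{sec:circuit} proves the variant we need. The new ingredient is Theorem~\ref{thm:amp}, which turns a small gap into an arbitrarily large one. It is based on a lexicographic product, an operation familiar from graph colouring~\cite{GJ76} and from stable marriage~\cite{IL86}. A direct analysis of the plain product fails, because one agent can spread its capacity over several factors. We modify the product so that a three-parameter inequality survives it.

\subsection{Proof overview}

A gadget that compares a load with a capacity stops working when most of its agents are deleted or its capacities are rescaled. We do not try to protect any single copy of the circuit. Instead, each agent belongs to many nested copies, and breaking a copy costs a constant factor in the size of the matching. A matching that breaks the copies on all levels is therefore exponentially small in the number of levels.

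We work with \emph{boxes}, which are complete tripartite families of triples, and describe stability by cutoffs. Each agent has a label called its \emph{head}, and a head is \emph{closed} if all agents carrying it have positive cutoffs. The invariant bounds the size of a matching by a small multiple of the geometric mean of the closed capacity on the three sides.

The product replaces every box of a \emph{template} by a copy of the previous construction. An agent uses independent heads in its different boxes, so the closed capacities add up. H\"older's inequality then preserves the invariant. For the first template, which contains the circuit, H\"older's inequality is nearly tight only if the closed capacities form an approximate fractional stable matching, and this solves the circuit. Otherwise we gain a constant factor. A second template shrinks the heads back to constant size at almost no loss. Alternating the two gives $\ell$ levels with $n^{O(\ell)}$ agents.

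\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and cited results. Section~\ref{sec:circuit} encodes the circuit, and Section~\ref{sec:amp} proves the amplification theorem. Section~\ref{sec:markets} derives the results on markets, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three-sided markets}

A \emph{three-sided market} has three disjoint sides of $N$ agents each and a set of \emph{acceptable triples}, each containing one agent from every side. Every agent $v$ has a strict order $\succ_v$ on the acceptable triples containing it. The \emph{degree} of the market is the largest number of acceptable triples containing one agent. The market is \emph{complete} if all $N^3$ triples are acceptable. A \emph{stable submatching} is a set $M$ of disjoint acceptable triples such that no acceptable triple consists of three matched agents who all prefer it to their triples in $M$.

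For nonnegative weights $x$ on the acceptable triples, the \emph{load} of an agent is the total weight of its triples. For $\alpha\ge1$, we call $x$ \emph{$\alpha$-stable} if all loads are at most $\alpha$ and every acceptable triple $t$ contains an agent $v$ of load at least $1/\alpha$ with $x_f=0$ for all $f\prec_v t$. Scarf's lemma gives a $1$-stable $x$ that is a vertex of the fractional matching polytope~\cite{AF03}, so at most $3N$ of its entries are positive. Finding one is in \PPAD~\cite{KPRST13}.

\begin{proposition}\label{prop:half}
Every complete market has a stable submatching of size at least $N/2$, and finding one is in \PPAD.
\end{proposition}
\begin{proof}
Let $x$ be $1$-stable. Its total weight is $N$, since otherwise every side has an agent of load below one, and the triple of these agents violates stability. The support of a fractional matching in a tripartite hypergraph contains a matching $M$ of at least half its weight~\cite{Fur81}, which can be found in polynomial time~\cite{CL12}. Every triple $t$ contains an agent who finds all its triples in the support of $x$ at least as good as $t$. If this agent is matched in $M$, it does not prefer $t$.
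\end{proof}

\subsection{Couples}

We consider \emph{dual markets} consisting of couples only, as in~\cite{Csa26}. First and second members of couples apply to disjoint sets of hospitals. A couple ranks its acceptable pairs of hospitals, and a hospital has a capacity and ranks its applicants. An \emph{assignment} sends each couple to an acceptable pair or leaves it unmatched. An assignment respecting the capacities is \emph{stable} if no couple prefers an acceptable pair in which each hospital already holds the corresponding member, has a free seat, or holds a resident whom it ranks below that member.

A matched couple has \emph{justified envy} if it prefers an acceptable pair in which each hospital holds a resident whom it ranks below the corresponding member. Stable assignments have no justified envy. If all capacities equal $K$, the theorem of~\cite{NV18}, applied to capacities $K+2$, gives a stable assignment for some capacities in $[K,K+4]$.

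\subsection{Total search and Pure-Circuit}

We refer to~\cite{Pap94} for the class \PPAD, and write \FP{} for the search problems solvable in polynomial time. A \PC{} instance~\cite{DFHM24}, or \emph{circuit}, has nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. An assignment gives each node a value in $\{0,1,\bot\}$. It satisfies
\begin{itemize}[nosep]
\item a \NOR{} gate if the output is $1$ whenever both inputs are $0$, and is $0$ whenever some input is $1$;
\item a \PUR{} gate if at least one of its two outputs lies in $\{0,1\}$, and both outputs equal the input whenever the input lies in $\{0,1\}$.
\end{itemize}
A \emph{$\delta$-solution} is an assignment violating at most a $\delta$ fraction of the gates.

\begin{theorem}[\cite{OAI26}, {\cite[Theorem~2.2]{DFHM26}}]\label{thm:pcp}
There is a constant $\delta\in(0,1)$ such that finding a $\delta$-solution is \PPAD-hard, even if every node is an input of at most one gate.
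\end{theorem}

The preprint~\cite{OAI26} proves the PCP conjecture of~\cite{BPR16} for generalized circuits, and~\cite{DFHM26} shows its equivalence with the statement above. The latter paper uses \textsc{nand} gates, which become \NOR{} gates when $0$ and $1$ are exchanged. We fix a rational such $\delta$. All constants below depend only on $\delta$, and logarithms are binary.

\subsection{Dispersers}

The \emph{density} of a subset is its size divided by the size of the ground set.

\begin{lemma}\label{lem:disperser}
Let $X,Y$ be nonempty finite sets whose sizes differ by a factor of at most $D$, and let $0<\xi\le1/2$. In time polynomial in $|X|,|Y|,D/\xi$ one can construct a bipartite graph on $X,Y$ of maximum degree $(D/\xi)^{O(1)}$ with an edge between any $X'\subseteq X$ and $Y'\subseteq Y$ of density at least $\xi$.
\end{lemma}
\begin{proof}
Choose $k$ with $\max(|X|,|Y|)\le k^2\le4\max(|X|,|Y|)$, and map $\mathbb Z_k^2$ onto each of $X,Y$ with fibres as equal as possible. Fibres have size $O(D)$, and the preimages of $X',Y'$ have density at least $\xi/2$. A power of the Margulis--Gabber--Galil expander on $\mathbb Z_k^2$ has degree $\xi^{-O(1)}$ and nontrivial normalized eigenvalues of absolute value below $\xi/2$. By the expander mixing lemma it joins the two preimages~\cite{HLW06}. Take the image of this graph.
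\end{proof}

\section{A market for the circuit}\label{sec:circuit}

Fix a circuit as in Theorem~\ref{thm:pcp} with $g$ gates, and put $\eps_0=\delta/540$. In the next lemma, each agent reports its own estimate of the weight of each of its triples.

\begin{lemma}\label{lem:H}
One can construct in polynomial time a three-sided market $H$ of degree at most three, with $n$ agents per side and $g\le n\le20g$, that has the following property. Let $y_{v,e}\ge0$, for $v\in e$, be numbers such that
\begin{enumerate}[label=\textup{(H\arabic*)},nosep]
\item $\sum_{e\ni v}y_{v,e}\le1$ for every agent $v$;
\item every acceptable triple $e$ contains an agent $v$ with $\sum_{f\succeq_v e}y_{v,f}=1$.
\end{enumerate}
Call $e$ \emph{consistent} if its three numbers differ by at most $\eps_0$. If at most $\eps_0n$ triples are inconsistent, then a $\delta$-solution can be read off from $y$ in polynomial time.
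\end{lemma}

\begin{proof}
\emph{A network.} For $s,t\in[0,1]$ write $\nu(s,t)=\max(0,1-s-t)$ and $\nu(s)=1-s$. Put $\varphi(s)=\nu(s,s)$ and $\psi=\varphi\circ\varphi$. Then $\psi=0$ on $[0,1/4]$ and $\psi=1$ on $[1/2,1]$. Replace a \NOR{} gate with inputs $s,t$ by three nodes computing $\psi(\nu(s,t))$. Replace a \PUR{} gate with input $s$ by two chains of four nodes computing
\[
 \psi(\nu(\nu(s)))=\psi(s)\qquad\text{and}\qquad \nu(\psi(\nu(s)))=1-\psi(1-s).
\]
Read a number as $0$ if it is at most $1/4$, as $1$ if it is at least $3/4$, and as $\bot$ otherwise. Whenever a gate prescribes an output, these formulas give exactly that output. For \PUR, moreover, the first formula equals $1$ if $s\ge1/2$, and the second equals $0$ if $s\le1/2$. So a gate is satisfied if its outputs are within $1/4$ of the formulas.

Each node of the network computes $\nu$ of its in-neighbours. There are at most $8g$ nodes and $12g$ arcs, counted with multiplicity, and all in- and out-degrees are at most two.

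\emph{The market.} For each node $k$, create agents $k^1,k^2,k^3$ on sides $1,2,3$ and the triple $e_k=\{k^1,k^2,k^3\}$. Give the arcs leaving $k$ distinct labels in $\{2,3\}$. For an arc $a$ from $k$ to $h$ with label $j$, create agents $p_a,q_a,r_a$ on sides $1,j,5-j$ and the triples
\[
 f_a=\{p_a,k^j,r_a\},\qquad f'_a=\{h^1,q_a,r_a\}.
\]
Agent $k^j$ ranks $e_k\succ f_a$, agent $r_a$ ranks $f_a\succ f'_a$, and agent $h^1$ ranks $e_h$ last. Every side has one agent per node and one per arc.

\emph{Decoding.} For a triple $e$, let $z(e)$ be the number reported by its agent on side~$1$, and put $z_k=z(e_k)$. We read the value of a circuit node $k$ from $z_k$ as above. Call a node $h$ \emph{good} if $e_h$ is consistent, and so are $e_k,f_a,f'_a$ for every arc $a$ from a node $k$ to $h$.

Let $h$ be good and let $a$ be such an arc. Condition (H1) at $k^j$ gives $z(f_a)\le1-z_k+2\eps_0$. Condition (H2) gives $z(f_a)\ge1-z_k-2\eps_0$, whichever agent of $f_a$ it holds at. Next, (H1) at $r_a$ gives $z(f'_a)\le z_k+4\eps_0$, and (H2) gives $z(f'_a)\ge z_k-4\eps_0$ unless it holds at $h^1$. In that last case the sum $s=\sum_a z(f'_a)$ over the arcs entering $h$ equals one. As $s\le1$ in any case,
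\[
 |s-\min(1,\sigma)|\le8\eps_0,\qquad\text{where $\sigma$ is the sum of $z_k$ over the arcs entering $h$.}
\]
Finally, (H1) at $h^1$ and (H2) for $e_h$ give $1-s-\eps_0\le z_h\le1-s$. Hence a good node computes $\nu$ with error at most $9\eps_0$.

Each node at most doubles the error of its inputs. So if all nodes of a gate are good, its outputs have error at most $9\eps_0(1+2+4+8)\le1/4$, and the gate is satisfied. An inconsistent triple affects at most three nodes. Thus at most $3\eps_0n\le\delta g$ gates are violated.
\end{proof}

\section{Gap amplification}\label{sec:amp}

\subsection{Boxes and cutoffs}

A \emph{box system} has three disjoint sides $V_1,V_2,V_3$ of equal size and a finite family of \emph{boxes} $\beta=(\beta_1,\beta_2,\beta_3)$ with $\emptyset\ne\beta_i\subseteq V_i$. An agent $v$ has distinct rational utilities $u_v(\beta)\in(0,1)$ for the boxes containing it, and we write $\succ_v$ for the resulting order. The \emph{degree} is the largest number of boxes containing one agent. The \emph{imbalance} is the largest ratio $|\beta_i|/|\beta_j|$. The system is \emph{complete} if every triple in $V_1\times V_2\times V_3$ lies in some box.

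A \emph{cutoff vector} $\theta$ gives each agent a number in $[0,1]$. An agent $v$ \emph{wants} a box $\beta$ containing it if $u_v(\beta)>\theta_v$, and \emph{accepts} it if $u_v(\beta)\ge\theta_v$. The agent is \emph{open} if $\theta_v=0$. We call $\theta$ \emph{unblocked} if every box has a side on which nobody wants it. Open agents want all their boxes, so
\begin{equation}\label{eq:closed}
 \text{if the system is complete and $\theta$ is unblocked, then some side has no open agent.}
\end{equation}

A \emph{flow for $\theta$} consists of numbers $x_{v,\beta}\ge0$, positive only if $v$ accepts $\beta$, such that $x_\beta=\sum_{v\in\beta_i}x_{v,\beta}$ is the same for $i=1,2,3$. Its value is $|x|=\sum_\beta x_\beta$, and the load of $v$ is $\sum_\beta x_{v,\beta}$. It is \emph{bounded by} $(c_1,c_2,c_3)$ if every agent on side $i$ has load at most $c_i/|V_i|$.

The systems that we build carry two further pieces of data. First, every side is a copy of a product $P\times T$, whose factors are the sets of \emph{heads} and \emph{tails}. A head is \emph{closed} on side $i$ if no agent of side $i$ with this head is open. Let $\kappa_i(\theta)$ be the density of closed heads on side $i$. Second, there is a \emph{decoder}, which maps a cutoff vector to a list of assignments of the circuit. We call $\theta$ \emph{revealing} if its list contains a $\delta$-solution.

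\begin{definition}\label{def:sound}
A box system is \emph{$(\mu,\gamma)$-sound} if it is complete and, for every unblocked $\theta$ that is not revealing, every flow for $\theta$ bounded by $(c_1,c_2,c_3)$ satisfies
\[
 |x|\le\mu\prod_{i=1}^3\bigl(c_i\,(\kappa_i(\theta)+\gamma)\bigr)^{1/3}.
\]
\end{definition}

\subsection{Composition}

Let $G$ be a box system with heads $P$ and tails $T$. Let $S$ be a complete box system of degree at most $d$, called the \emph{template}. We call the agents of $S$ \emph{points}, and each of its sides is a copy of a set $U$. For a point $a$ in a box $\beta$, let $r_a(\beta)\in\{1,\dots,d\}$ be the rank of $\beta$ in the order of $a$, with $1$ the best.

Every side of the \emph{composition} $S\circ G$ is a copy of $U\times P^d\times T$. Let $v=(a,p_1,\dots,p_d,t)$ be an agent, let $\beta$ contain $a$, and put $r=r_a(\beta)$. The \emph{image of $v$ in $\beta$} is the agent $w=(p_r,t)$ of $G$ on the same side. For every box $\beta$ of $S$ and every box $e$ of $G$, there is a box $(\beta,e)$. It consists of the agents whose point lies in $\beta$ and whose image in $\beta$ lies in $e$. The utilities are lexicographic:
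\[
 u_v(\beta,e)=\frac{d-r+u_w(e)}{d}.
\]
If $G$ is complete, so is $S\circ G$. The density of $(\beta,e)$ on a side is the product of the densities of $\beta$ and $e$. Hence degree and imbalance are submultiplicative. The heads of $S\circ G$ will be specified separately for each template.

Let $\theta$ be a cutoff vector of $S\circ G$. The \emph{local cutoff} of $v$ in $\beta$ is $d\theta_v-d+r$, truncated to $[0,1]$. Then $v$ wants $(\beta,e)$ exactly when $u_w(e)$ exceeds the local cutoff, and accepts it exactly when $u_w(e)$ is at least the local cutoff. Define a cutoff vector $\theta^\beta$ of $G$ by letting $\theta^\beta_w$ be the smallest local cutoff in $\beta$ of an agent with image $w$. The decoder of $S\circ G$ always includes the lists that the decoder of $G$ produces from all the $\theta^\beta$.

Put $\kappa_i^\beta=\kappa_i(\theta^\beta)$. For a point $a\in\beta_i$ define
\begin{equation}\label{eq:y}
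 y_{a,\beta}=\kappa_i^\beta\prod_{\beta'\succ_a\beta}\bigl(1-\kappa_i^{\beta'}\bigr).
\end{equation}
This is the probability that, for random $p_1,\dots,p_d$, the box $\beta$ is the first box of $a$ in which the corresponding head is closed.

\begin{lemma}[Composition]\label{lem:comp}
Let $G$ be $(\mu,\gamma)$-sound, and let $\theta$ be an unblocked cutoff vector of $S\circ G$ that is not revealing.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For every point $a$, the set of $p\in P^d$ such that no agent $(a,p,t)$ is open has density at least $\sum_\beta y_{a,\beta}$. In particular, this sum is at most one.
\item Every box $\beta$ of $S$ has a side $i$ with $\sum_{\beta'\succeq_a\beta}y_{a,\beta'}=1$ for all $a\in\beta_i$.
\item Every flow for $\theta$ bounded by $(c_1,c_2,c_3)$ satisfies, for every box $\beta$ of $S$,
\[
 \sum_e x_{(\beta,e)}\le\mu\prod_{i=1}^3\bigl(c_iY_i^\beta\bigr)^{1/3},
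 \qquad\text{where }\ Y_i^\beta=\frac1{|U|}\sum_{a\in\beta_i}(y_{a,\beta}+\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
No $\theta^\beta$ is revealing. Every $\theta^\beta$ is also unblocked: if $w$ wants $e$ under $\theta^\beta$, then an agent attaining the minimum in $\theta_w^\beta$ wants $(\beta,e)$.

(i) The sum is the probability that $p_{r_a(\beta)}$ is closed under $\theta^\beta$ for some box $\beta$ of $a$. In that event every agent $(a,p,t)$ has a positive local cutoff in $\beta$, so it is not open.

(ii) By~\eqref{eq:closed}, some side has $\kappa_i^\beta=1$. On this side the sum equals $1-\prod_{\beta'\succeq_a\beta}(1-\kappa_i^{\beta'})=1$.

(iii) Add up the numbers $x_{v,(\beta,e)}$ over the agents $v$ with image $w$ in $\beta$. This gives a flow for $\theta^\beta$ in $G$, of value $\sum_e x_{(\beta,e)}$. We bound its loads.

Suppose that $v=(a,p,t)$ accepts some $(\beta,e)$, and let $r=r_a(\beta)$. Then $d\theta_v<d-r+1$. So the local cutoff of $v$ is zero in every box $\beta'\succ_a\beta$, and the head $p_{r_a(\beta')}$ is not closed under $\theta^{\beta'}$. These conditions concern distinct coordinates of $p$, all different from $p_r$. Therefore, among the agents on side $i$ with a given image $w$, at most $s_i|U||P|^{d-1}$ carry flow in $\beta$, where
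\[
 s_i=\frac1{|U|}\sum_{a\in\beta_i}\ \prod_{\beta'\succ_a\beta}\bigl(1-\kappa_i^{\beta'}\bigr).
\]
Each of them has load at most $c_i/(|U||P|^d|T|)$. Thus the new flow is bounded by $(c_1s_1,c_2s_2,c_3s_3)$. Now apply the soundness of $G$ and the inequality $s_i(\kappa_i^\beta+\gamma)\le Y_i^\beta$.
\end{proof}

\subsection{Parameters}

For $0<\eta\le1$ and a positive integer $M$, the \emph{$\eta$-ladder up to $M$} is the sequence $1=w_1<\dots<w_m=M$ given by $w_0=0$ and $w_{j+1}=\min(M,\lfloor(1+\eta)w_j\rfloor+1)$. It satisfies
\begin{equation}\label{eq:ladder}
 w_{j+1}\le(1+\eta)w_j+1\qquad\text{and}\qquad m=O(1+\eta^{-1}\log M).
\end{equation}
Put $R=\lceil8/\eps_0\rceil$, let $W\ge R$ be an integer, and set $\gamma=1/W$. Let $\Sigma$ be the $(1/R)$-ladder up to $2RW$, and put
\[
 J=|\Sigma|,\qquad \rho=\Bigl(\frac{\eps_0^2}{48J^3}\Bigr)^2,\qquad \eta=\rho/4.
\]
Let $w_1<\dots<w_m$ be the $\eta$-ladder up to $W$. By~\eqref{eq:ladder}, we have $J=O(\log W)$, $1/\eta=O(\log^6W)$ and $m=O(\log^7W)$. We can therefore fix the constant $W$ so large that
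\begin{equation}\label{eq:W}
 4\gamma m^2\le\eta .
\end{equation}

\subsection{The circuit template}

We do not know in advance how the closed capacity is divided among the three sides. The template $S_1$ therefore contains a copy of $H$ for every possible proportion.

For each $\sigma\in\Sigma^3$, take a disjoint copy $H_\sigma$ of the market of Lemma~\ref{lem:H}. Replace each of its agents on side $i$ by a \emph{cell} of $\sigma_i$ points, and each acceptable triple by the box formed by its three cells. Points inherit the order of their agent. Pad every side to $|U|=2RWJ^3n$ points. Finally, add the \emph{full box}, which contains all points and is ranked last by all of them. This template is complete and has degree at most $d=4$ and imbalance at most $2RW$.

In $S_1\circ G$, the head of the agent $(a,p_1,\dots,p_4,t)$ is $(a,p_1,\dots,p_4)$, and its tail is $t$. All points of a cell have the same numbers~\eqref{eq:y}, so $\theta$ determines numbers $y_{v,e}$ on every $H_\sigma$. The decoder adds to its list the $J^3$ assignments read off from these numbers.

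\begin{lemma}\label{lem:gain}
If $G$ is $(\mu,\gamma)$-sound, then $S_1\circ G$ is $((1-\rho)\mu,4\gamma)$-sound.
\end{lemma}

\begin{proof}
Let $\theta$ be unblocked and not revealing, and put $Y_i=\sum_\beta Y_i^\beta$. The full box contributes at least $\gamma$ to this sum. With Lemma~\ref{lem:comp}(i) and the degree bound, we get
\[
 \gamma\le Y_i\le\kappa_i(\theta)+4\gamma\le2 .
\]
Define probability vectors $\pi_i$ on the boxes of $S_1$ by $\pi_i^\beta=Y_i^\beta/Y_i$. By Lemma~\ref{lem:comp}(iii), every flow for $\theta$ bounded by $(c_1,c_2,c_3)$ satisfies
\[
 |x|\le\mu\,\Phi\prod_{i=1}^3(c_iY_i)^{1/3},\qquad\text{where }\ \Phi=\sum_\beta\bigl(\pi_1^\beta\pi_2^\beta\pi_3^\beta\bigr)^{1/3}.
\]
It suffices to prove $\Phi\le1-\rho$. Suppose that $\Phi>1-\rho$.

\emph{The three vectors are close.} The AM--GM inequality gives $(rst)^{1/3}\le(2\sqrt{rs}+t)/3$. For $i\ne j$, it follows that $\sum_\beta(\pi_i^\beta\pi_j^\beta)^{1/2}>1-3\rho/2$, that is, $\|\sqrt{\pi_i}-\sqrt{\pi_j}\|_2^2<3\rho$. By Cauchy--Schwarz,
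\begin{equation}\label{eq:close}
 \|\pi_i-\pi_j\|_1\le\|\sqrt{\pi_i}-\sqrt{\pi_j}\|_2\,\|\sqrt{\pi_i}+\sqrt{\pi_j}\|_2\le4\sqrt\rho .
\end{equation}

\emph{One copy has the right proportions.} We have $R\le RWY_i\le2RW$. Let $\sigma_i$ be the largest element of $\Sigma$ not exceeding $RWY_i$, and put $\lambda_i=\sigma_i/(RWY_i)$. By~\eqref{eq:ladder}, $1-2/R\le\lambda_i\le1$. Let $e$ be a triple of $H_\sigma$ and let $v$ be its agent on side $i$. Then
\[
 2J^3n\,\pi_i^e=\lambda_i(y_{v,e}+\gamma),\qquad\text{and hence}\qquad
 \bigl|2J^3n\,\pi_i^e-y_{v,e}\bigr|\le\max(\gamma,2/R)\le\eps_0/4 .
\]
If $e$ is inconsistent, then $|\pi_i^e-\pi_j^e|>\eps_0/(4J^3n)$ for one of the three pairs $i<j$. By~\eqref{eq:close}, the number of inconsistent triples of $H_\sigma$ is at most
\[
 12\sqrt\rho\cdot\frac{4J^3n}{\eps_0}=\eps_0n .
\]
Parts (i) and (ii) of Lemma~\ref{lem:comp} give (H1) and (H2), since the full box is ranked last. By Lemma~\ref{lem:H}, the assignment read off from $H_\sigma$ is a $\delta$-solution. So $\theta$ is revealing, a contradiction.
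\end{proof}

\subsection{The sorting template}

Lemma~\ref{lem:gain} cannot be iterated as it stands, since it enlarges both the error term and the set of heads. The template $S_2$ undoes both effects.

Let $U=\{1,\dots,W\}$, divided into the intervals $I_j=\{w_{j-1}+1,\dots,w_j\}$ for $1\le j\le m$. There is a box $(I_{j_1},I_{j_2},I_{j_3})$ for every triple of indices. All points rank their boxes by the lexicographic order of $(j_1,j_2,j_3)$, with smaller triples first. This template is complete and has degree $d=m^2$ and imbalance at most $W$. In $S_2\circ G$, the head of the agent $(a,p_1,\dots,p_d,t)$ is the point $a$ alone, and the other coordinates form its tail.

\begin{lemma}\label{lem:sort}
If $G$ is $(\mu,4\gamma)$-sound, then $S_2\circ G$ is $((1+\eta)^2\mu,\gamma)$-sound.
\end{lemma}

\begin{proof}
Let $\theta$ be unblocked and not revealing, and let $x$ be a nonzero flow for $\theta$ bounded by $(c_1,c_2,c_3)$. Call a box $\beta$ of $S_2$ \emph{used} if $x_{(\beta,e)}>0$ for some $e$. Let $b_i$ be the largest index $j_i$ of a used box.

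We claim that on side $i$, all points in the intervals $I_j$ with $j<b_i$ are closed heads. Suppose that an open agent $v$ has its point in such an $I_j$. Take a used box $\beta$ with $j_i=b_i$, and agents $v',v''$ on the other two sides who accept some $(\beta,e)$. Replacing $j_i$ by $j$ gives a box $\beta'$ that the points of $v',v''$ prefer to $\beta$. As $G$ is complete, the images of $v,v',v''$ in $\beta'$ lie in a common box $e'$. All three agents want $(\beta',e')$, which is impossible.

Hence $\kappa_i(\theta)\ge w_{b_i-1}/W$. On side $i$, used boxes contain only the first $w_{b_i}$ points, and each point lies in $m^2$ boxes. Apply Lemma~\ref{lem:comp} with $4\gamma$ in place of $\gamma$. Part (i), together with~\eqref{eq:ladder} and~\eqref{eq:W}, gives
\[
 \sum_{\beta\text{ used}}Y_i^\beta\le\frac{w_{b_i}}W(1+4\gamma m^2)
 \le\frac{(1+\eta)w_{b_i-1}+1}{W}\,(1+\eta)\le(1+\eta)^2(\kappa_i(\theta)+\gamma).
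\]
Summing part (iii) over the used boxes and applying H\"older's inequality completes the proof.
\end{proof}

\subsection{Iteration}

\begin{theorem}[Amplification]\label{thm:amp}
For every integer $L\ge1$, one can construct in time $n^{O(L)}$ a complete box system with $N_0\le n^{O(L)}$ agents per side and with degree and imbalance $2^{O(L)}$ that has the following property. If an unblocked cutoff vector $\theta$ admits a flow with all loads at most one and value at least $2^{-L}N_0$, then a $\delta$-solution can be computed from $\theta$ in time polynomial in $n^L$ and the encoding length of $\theta$.
\end{theorem}

\begin{proof}
Let $G_0$ have one agent per side, one box, and an empty decoder. A flow in $G_0$ has value at most $\min_ic_i\le(c_1c_2c_3)^{1/3}$, so $G_0$ is $(W,\gamma)$-sound. Define
\[
 G_{\ell+1}=S_2\circ(S_1\circ G_\ell).
\]
Since $(1-\rho)(1+\rho/4)^2\le1-\rho/2$, Lemmas~\ref{lem:gain} and~\ref{lem:sort} show that $G_\ell$ is $(\mu_\ell,\gamma)$-sound with $\mu_\ell=W(1-\rho/2)^\ell$. Choose $\ell=O(L)$ with $2\mu_\ell<2^{-L}$. A flow with loads at most one is bounded by $(N_0,N_0,N_0)$. So if $\theta$ is not revealing, its value is at most $\mu_\ell(1+\gamma)N_0<2^{-L}N_0$.

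It remains to bound the size. Every $G_\ell$ has at most $W$ heads. Therefore $S_1\circ G_\ell$ has $O(n)$ heads and the same tails as $G_\ell$, and composing with $S_2$ multiplies the number of tails by $O(n)^{m^2}$. Thus $N_0\le n^{O(\ell)}$. The degree is at most $(4m^2)^\ell$, and the imbalance at most $(2RW^2)^\ell$. Each template has $O(n)$ boxes, so the decoder makes $n^{O(\ell)}$ recursive calls. We test every assignment on its list.
\end{proof}

\section{Hardness for markets}\label{sec:markets}

\subsection{From boxes to triples}

Fix $L\ge1$ and put $\tau=2^{-L}$. Let $G$ be the system of Theorem~\ref{thm:amp}, and let $D=2^{O(L)}$ bound its degree and imbalance. We replace the boxes by sparse sets of triples.

\paragraph{The market $Q_L$.}
Put $\xi=\tau/(3D)$, and choose a prime $q$ with $16/\xi^2<q\le32/\xi^2$. In particular, $q>D$. Every agent $v$ of $G$ is replaced by the agents $(v,z)$ with $z\in\mathbb F_q^2$, who inherit the utilities of $v$. A side now has $N=N_0q^2$ agents, where $2^L\le N\le n^{O(L)}$.

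For each box $\beta$ and each $i\in\{1,2\}$, take a graph $\Gamma_{\beta,i}$ between $\beta_3$ and $\beta_i$ from Lemma~\ref{lem:disperser}, for density $\xi/4$. An agent $(v,z)$ on side $3$ is \emph{linked through $\beta$} to an agent $(v',z')$ on side $i$ if $vv'$ is an edge of $\Gamma_{\beta,i}$ and
\begin{equation}\label{eq:link}
 z_1z'_1+z_2+z'_2=r_v(\beta)\quad\text{in }\mathbb F_q,
\end{equation}
where $r_v(\beta)$ is the rank of $\beta$ in the order of $v$. The ranks are distinct modulo $q$, so two agents are linked through at most one box.

A triple is acceptable, with \emph{box} $\beta$, if its agent on side $3$ is linked through $\beta$ to the other two. Agents rank triples by the utility of their boxes and break ties arbitrarily. The degree of $Q_L$ is $2^{O(L)}$. Given cutoffs for the agents of $Q_L$, an agent wants or accepts a triple if it wants or accepts its box.

\begin{lemma}\label{lem:real}
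Let $\theta$ be cutoffs for $Q_L$ such that no acceptable triple is wanted by all three of its agents.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Some side has at most $\tau N$ open agents.
\item Suppose there are nonnegative weights on the triples accepted by all three of their agents, with all loads at most $b>0$ and total weight at least $2\tau bN$. Then a $\delta$-solution can be computed from $\theta$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a box $\beta$. We first show that subsets of $\beta_3\times\mathbb F_q^2$ and $\beta_i\times\mathbb F_q^2$ of density at least $\xi/2$ contain a pair linked through $\beta$. In each of the two sets, at least a $\xi/4$ fraction of the fibres over agents of $G$ have density at least $\xi/4$. So $\Gamma_{\beta,i}$ has an edge $vv'$ between two such fibres.

Equation~\eqref{eq:link} defines a $q$-regular bipartite graph on two copies of $\mathbb F_q^2$. Two distinct vectors have one common neighbour if their first coordinates differ, and none otherwise. Thus the singular values are $q$, once, and $\sqrt q$ and $0$. Since $\xi/4>1/\sqrt q$, the expander mixing lemma gives an edge between the two fibres.

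Let $X_i$ be the set of agents in $\beta_i\times\mathbb F_q^2$ who want $\beta$, and suppose that all three sets have density at least $\xi$. The agents of $\beta_3\times\mathbb F_q^2$ that are not linked through $\beta$ to $X_1$ have density less than $\xi/2$, and the same holds for $X_2$. So some agent of $X_3$ is linked to both sets, and we obtain a triple wanted by all its agents. Hence some $X_i$ has density less than $\xi$.

Choose such a set for every box, and let $Z$ be their union. Every agent lies in at most $D$ boxes, so $|Z|\le3D\xi N=\tau N$. For an agent $v$ of $G$, define
\[
 \theta'_v=\min\{\theta_{(v,z)}:(v,z)\notin Z\},
\]
where the empty minimum is $1$. By the choice of $Z$, the vector $\theta'$ is unblocked. By~\eqref{eq:closed}, on some side all open agents of $Q_L$ belong to $Z$. This proves~(i).

For (ii), discard the triples meeting $Z$, which have weight at most $\tau bN$. Project the remaining weights to the agents and boxes of $G$, and divide by $bq^2$. The result is a flow for $\theta'$ with loads at most one and value at least $\tau N_0$. Theorem~\ref{thm:amp} applies.
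\end{proof}

\subsection{Complete markets}

Extend $Q_L$ to a complete market $Q_L^+$ by appending the missing triples to the end of every list. Then replace each agent by $K=2^L$ \emph{clones}, numbered $1,\dots,K$. A triple of clones has a \emph{shadow} in $Q_L^+$. A clone ranks triples first by their shadows, then by the sum of the numbers of the other two clones, smaller sums first, and then arbitrarily. Call this complete market $Q_L^*$. It has $KN$ agents per side.

\begin{lemma}\label{lem:complete}
The market $Q_L^*$ has a stable submatching of size at least $(1-3\tau)KN$. From any stable submatching of size at least $3\tau KN$, a $\delta$-solution can be computed in polynomial time.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $x$ be $1$-stable in $Q_L^+$ with at most $3N$ positive entries. It has total weight $N$. Put $m_t=\lfloor Kx_t\rfloor$, so that $\sum_tm_t\ge(K-3)N=(1-3\tau)KN$. Each agent goes through its triples from best to worst and gives its next $m_t$ clones to $t$. For every $t$, match the three runs of $m_t$ clones in increasing order.

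Suppose that three matched clones all prefer their common triple, whose shadow is $t$. Each of them is matched with shadow $t$ or worse. Define the \emph{position} of each as its number minus the number of clones that its agent gave to triples better than $t$. Positions are positive, and they are at most $m_t$ exactly for the clones matched with shadow $t$. By the stability of $x$, at least one of the three clones is of this kind.

Consider a clone of smallest position $s\le m_t$ among the three. Its current partners have position $s$, and its proposed partners have positions at least $s$. So either the sum of their numbers is larger, or they are its current partners. In both cases it does not prefer the proposed triple, a contradiction.

\emph{Decoding.} Let $M$ be a stable submatching of size at least $3\tau KN$. Give a matched clone the utility of the box of its shadow, or zero if the shadow is unacceptable in $Q_L$. Let $\theta_v$ be the smallest utility of a matched clone of $v$, and let $\theta_v=1$ if there is none. If an acceptable triple of $Q_L$ were wanted by its three agents, then three clones attaining the minima would block $M$. So Lemma~\ref{lem:real} applies.

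An unacceptable shadow of a triple of $M$ has an open agent on every side. By part (i), at most $\tau KN$ triples of $M$ have such a shadow. The shadows of the others, counted with multiplicity, are accepted by their agents, have total weight at least $2\tau KN$, and give loads at most $K$. Apply part (ii) with $b=K$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1/2]$, it is \PPAD-complete to find a stable submatching covering at least an $\eps$ fraction of the agents of a complete three-sided market. Hardness holds even for markets in which some stable submatching covers at least a $1-\eps$ fraction.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:half} gives membership. For hardness, fix $L$ with $3\cdot2^{-L}\le\eps$. Then $Q_L^*$ has polynomial size, and Lemma~\ref{lem:complete} reduces the problem of Theorem~\ref{thm:pcp} to ours.
\end{proof}

\subsection{Consequences: Scarf's lemma and couples}

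In a market of degree $\Delta$, a $\Delta$-stable vector is easy to find. Represent the orders by utilities in $(0,1)$, and start with all cutoffs equal to one. Lower each cutoff in turn as far as possible without creating a triple wanted by all its agents. Every agent with a positive final cutoff then lies in a triple accepted by all three agents, so weight one on every such triple is $\Delta$-stable. For couples, it suffices to give every couple its first choice.

\begin{corollary}\label{cor:scarf}
There is a constant $c>0$ such that, for every sufficiently large fixed $\Delta$, finding a $\Delta^c$-stable vector in a three-sided market of degree at most $\Delta$ is \PPAD-complete.
\end{corollary}

\begin{proof}
Membership holds already for $1$-stable vectors. For hardness, let $\alpha\le2^{L/2-1}$ and let $x$ be $\alpha$-stable in $Q_L$. If $v$ has load less than $1/\alpha$, put $\theta_v=0$. Otherwise let $\theta_v$ be the smallest utility for $v$ of the box of one of its triples of positive weight. By $\alpha$-stability, no triple is wanted by all its agents, and every triple of positive weight is accepted by all its agents.

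By Lemma~\ref{lem:real}(i), at least $N/2$ agents on some side have load at least $1/\alpha$. So the total weight is at least $N/(2\alpha)\ge2\tau\alpha N$, and Lemma~\ref{lem:real}(ii) applies with $b=\alpha$. As $Q_L$ has degree $2^{O(L)}$, we can take $L=\Omega(\log\Delta)$.
\end{proof}

\begin{corollary}\label{cor:couples}
There is a constant $c>0$ with the following property. Fix an integer $K\ge1$ and a sufficiently large $\Delta$, and put $\alpha=\Delta^c$. There is a family of dual markets in which all capacities equal $K$, couples list at most $\Delta$ pairs, and hospitals have at most $\Delta K$ applicants, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every market has a stable assignment, for some capacities in $[K,K+4]$, that matches at least half of the couples;
\item it is \PPAD-hard to find an assignment with at most $\alpha K$ residents per hospital in which at least a $1/(2\alpha)$ fraction of the couples are matched and have no justified envy;
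\item it is \PPAD-hard to find integer capacities in $[K/\alpha,\alpha K]$ and an assignment that is stable under them.
\end{enumerate}
\end{corollary}

\begin{proof}
As before, take $L=\Omega(\log\Delta)$ such that $Q_L$ has degree at most $\Delta$, and choose $c$ with $\alpha\le2^{L/2-1}$. The agents on sides $1$ and $2$ become hospitals. Each agent on side $3$ becomes $K$ couples, who rank pairs of hospitals as the agent ranks its triples. A hospital ranks an applicant by its utility for the unique box through which the two are linked, with ties broken arbitrarily. There are $KN$ couples.

(ii) Keep only the matched couples without justified envy, and regard their assignments as triples of $Q_L$, with multiplicity. Let $\theta_v$ be the smallest utility for $v$ of the box of a kept triple containing $v$, and let $\theta_v=1$ if there is none. If a triple were wanted by all its agents, then a kept couple attaining the minimum on side $3$ would have justified envy. The loads are at most $\alpha K$, and the total weight is at least $KN/(2\alpha)\ge2\tau\alpha KN$. Apply Lemma~\ref{lem:real}(ii) with $b=\alpha K$.

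(i) and (iii). Consider an assignment that is stable under capacities that are all at least $K'$, where $0<K'\le K$. Give cutoff zero to every hospital with a free seat and to every agent of side $3$ with an unmatched couple. Define the other cutoffs as in (ii), using all matched couples. By stability, no triple is wanted by all its agents. By Lemma~\ref{lem:real}(i), at least $N/2$ agents on some side are not open, so at least $K'N/2$ couples are matched. With $K'=K$ and the theorem of~\cite{NV18}, this proves (i). With $K'=K/\alpha$, it shows that a solution of (iii) is a solution of (ii).
\end{proof}

Letting $L$ grow with the circuit gives almost polynomial factors.

\begin{theorem}\label{thm:subexp}
Suppose that, for some $s>0$, some problem in \PPAD{} cannot be solved in time $2^{O(k^s)}$ on inputs of length $k$. Then there is a constant $c>0$ such that no polynomial-time algorithm finds a stable submatching of size $N^{1-c/\log\log N}$ in every complete market with $N$ agents per side. The same holds for finding an $\alpha$-stable vector and for the tasks in Corollary~\ref{cor:couples}\textup{(ii)} and \textup{(iii)}, without the bounds on list lengths, for $\alpha=N^{c/\log\log N}$, where $N$ is the number of agents or hospitals per side.
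\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pcp}, there is an $s'>0$ such that $\delta$-solutions cannot be found in time $2^{O(n^{s'})}$. Take $L=\lceil n^{s'/2}\rceil$. In each of our constructions, the number $N$ of agents per side satisfies $2^L\le N\le n^{CL}$ for a constant $C$. Hence
\[
 \frac{\log N}{\log\log N}\le\frac{CL\log n}{\log L}\le\frac{2CL}{s'} .
\]
For $c=s'/(8C)$, this gives $N^{c/\log\log N}\le2^{L/4}$. For large $L$, the latter is smaller than both $1/(3\tau)$ and $2^{L/2-1}$. By Lemma~\ref{lem:complete} and the proofs of the two corollaries, a polynomial-time algorithm for any of the tasks would find a $\delta$-solution in time $n^{O(L)}\le2^{O(n^{s'})}$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With three parties per contract, the existence theorems derived from Scarf's lemma and the guarantees available in polynomial time are very far apart. Half of a complete three-sided market can always be matched stably, yet no fixed fraction can be matched stably in polynomial time unless $\PPAD\subseteq\FP$. For short lists, the greedy algorithm is optimal up to the exponent.

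Three questions remain. First, our gap is not polynomial in $N$, because each level gains a constant factor and multiplies the size by a power of $n$. Is it \PPAD-hard to find a stable submatching of size $N^{1-c}$ for some fixed $c>0$? Second, our exponent for short lists is very small, and we do not know its true value. Third, our markets are not unimodular, and our instances with couples do not lie in the fixed-association subclass of~\cite{Csa26}. The exact hardness results of that paper are therefore not subsumed by ours. Whether an integral matching polytope allows efficient constant-factor approximation is open.

\end{document}
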